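\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Uniform Approximation Theorems\\ for the Coupon Collector's Waiting Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The coupon collector's problem}

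Coupons of $n$ types are drawn independently and uniformly at random. For $0\le m\le n-2$, let $W=W_{n,m}$ be the first time at which only $m$ types remain unseen. While $k$ types are missing, the wait for a new one is geometric with mean $\lambda_k:=n/k$. Hence $W$ is a sum of independent geometric variables with means $\lambda_{m+1},\ldots,\lambda_n$, and
\[
\mu:=\E W=\sum_{k=m+1}^n\lambda_k,\qquad
\sigma^2:=\var\,W=\sum_{k=m+1}^n\lambda_k(\lambda_k-1).
\]
The standard deviation $\sigma$ is always of order $(n-m)/\sqrt{m+1}$; see Proposition \ref{p:var}. We write
\[
a=m+1,\qquad \tau=\mu/n,\qquad L=1+\tau .
\]
Throughout, $E_1,E_2,\ldots$ are independent standard exponential variables and $\varphi$ is the standard normal density. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. A constant such as $C_R$ depends only on its subscripts.

\subsection{Limit theorems and their refinements}

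The limit laws of $W$ were found by Erd\H os and R\'enyi \cite{ER} for $m=0$ and by Baum and Billingsley \cite{BB} in general. Our starting point is P\'osfai's thesis \cite{P}, which refines these theorems one regime at a time.

\begin{enumerate}
\item[\bf 1.] {\bf Gumbel-like approximation.}
Let $F_{n,m}$ be the distribution function of $(W-\mu)/n$. Let $F_m$ and $f_m$ be the distribution function and the density of $\sum_{k>m}(E_k-1)/k$. For fixed $m$, Cs\"org\H o \cite{Cs} proved that $F_{n,m}\to F_m$ at the rate $(\log n)/n$. The main result \cite[Theorem 3.1.1]{P}, obtained jointly with Cs\"org\H o \cite{PC}, states that for fixed $m$
\begin{equation}\label{old}
\sup_{x\in\R}|F_{n,m}(x)-F_m(x)-G_{n,m}(x)|=O(1/n),
\end{equation}
where $G_{n,m}(x)=-\frac1{2n}\sum_{k=m+1}^{n-1}\frac1k\,\E f_m'(x-E_k/k)$.

\item[\bf 2.] {\bf Normal approximation.}
If $m\to\infty$ and $\sigma\to\infty$, then $W$ is asymptotically normal. The Kolmogorov distance is at most $9.257\,n/(m\sigma)$ \cite[Chapter 4]{P}, which is of order $m^{-1/2}$ for $m\le n/2$.

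\item[\bf 3.] {\bf Approximations based on the Poisson law.}
If $\sigma$ has a finite positive limit, then $W-(n-m)$ has a Poisson limit. Compound Poisson laws approximate a translate of $W$ with total variation error $O(m^{-1/2})$ \cite[Chapter 6]{P}. For $m\le n/2-1$, the error bound obtained for the Poisson--Charlier expansion of order $R$ is $C_R\,m^{-R/2}\sigma\log\sigma$. Whether this can be replaced by $C_R\,m^{-(R-1)/2}$ is left as an open problem at the end of \cite[Chapter 7]{P}.
\end{enumerate}

Further results come from the Stirling numbers of the second kind, since
\[
\p(W=k)=\frac{n!}{m!\,n^k}\,S(k-1,n-m-1),\qquad
\p(W_{n,0}\le k)=\frac{n!}{n^k}\,S(k,n).
\]
Hwang, Li and Zacharovas \cite[Theorem 4.1]{HLZ} recently expanded the second probability around $(1-\e^{-k/n})^n$ to any fixed order, for $k/\log k\le n\le 2k/(\log k+6)$. Zacharovas \cite{Z} gave non-asymptotic bounds for related expansions. For complete collections, therefore, expansions longer than (\ref{old}) are already known at integer points. The saddle point formulas of \cite{MW,T,CRT} cover much wider ranges with small relative error, including the far tails, where our bounds do not replace them. They describe each probability through the root of a transcendental equation that changes with $k$. Our concern, as in \cite{P}, is to approximate the whole law of $W$ by one classical distribution and its derivatives.

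\subsection{Aims of the paper}

We show that one family of laws, that of the shifted and scaled order statistics of an exponential sample, serves throughout the Gumbel and normal regimes. The sample size is chosen to match the variance, and is close to $n/L$.

In Section 3 we prove that such a law approximates $W$ with error at most $C/\sigma$ for all $n$ and $m$. This holds in Kolmogorov distance and, after rounding, in total variation. For fixed $m$ this is the rate of (\ref{old}), attained with no correction term. For growing $m$ it improves the order of the normal approximation by the factor $m/n$. When $\sigma\ge1$, no continuous law achieves a better order.

Our main theorem extends this approximation to an explicit expansion with total variation error $C_R\sigma^{-R}$ for every $R$, uniformly in $m$. The number of terms may also grow with $\sigma$, and the error then falls to $C\e^{-c\sqrt\sigma}$.

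Section 2 collects the tools. In Section 4 we deduce a version of (\ref{old}) that is uniform in $m$. In Section 5 we solve the open problem on Poisson--Charlier expansions and find the exact constant when $m\to\infty$ and $m/n\to0$.

\section{Methods and auxiliary estimates}

\subsection{Probability metrics and the size of the parameters}

The Kolmogorov distance $\dk$ is the supremum distance between distribution functions. For signed measures of total mass one on $\Z$ we put $\dtv(\nu,\nu')=\frac12\sum_k|\nu\{k\}-\nu'\{k\}|$. In both distances, a random variable stands for its law.

The first part of the next proposition is a variant of the variance estimates in \cite[Chapter 7]{P}.

\begin{proposition}\label{p:var}
We have
\begin{equation}\label{var}
\frac{(n-a)^2}{2a}\le\sigma^2\le\frac{2(n-a)^2}{a}.
\end{equation}
If $\sigma\ge1$, then for every $r\ge0$,
\begin{equation}\label{tau}
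n\tau^2L^r\le C_r\sigma^2\qquad\text{and}\qquad L^r\le C_r\sigma .
\end{equation}
\end{proposition}

\pf{Proof}
The terms of $\sigma^2=\sum_{k=a}^{n-1}n(n-k)/k^2$ decrease. With $y=(n-a)/a$ we therefore get
\[
\sigma^2\ge\int_a^n\frac{n(n-x)}{x^2}\dd x=n\int_0^y\frac{x}{1+x}\dd x\ge\frac{ny^2}{2(1+y)}=\frac{(n-a)^2}{2a}.
\]
The upper bound follows from $n-k\le n-a$ and $k^{-2}\le 2/(k(k+1))$. The last inequality and Cauchy--Schwarz also give $n\tau^2\le 2(n-m)^2/a\le16\sigma^2$. This proves (\ref{tau}) if $\tau\le2$.

If $\tau>2$, then $\tau\le1+\log(n/a)$ gives $n/a\ge\e^{\tau-1}>2$. Hence $\sigma^2\ge n^2/(8a)\ge n\e^{\tau-1}/8$, and (\ref{tau}) follows again. \done

Since $(\lambda_k-1)^2\le\sigma^2$ for $m<k\le n$, we also have
\begin{equation}\label{lam}
\lambda_k\le2\sigma\qquad\text{for all }k>m,\text{ if }\sigma\ge1.
\end{equation}

\subsection{The method of characteristic functions}

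Put $w(u)=1-\e^{-u}$. A geometric variable with mean $\lambda$ has moment generating function $1/(1-\lambda w(u))$, so
\begin{equation}\label{psi}
\psi(u):=\E\,\e^{u(W-\mu)}=\e^{-\mu u}\prod_{k=m+1}^n\frac1{1-\lambda_kw(u)} .
\end{equation}
We use the classical device of inverting along a vertical line $u=\xi+\ii t$ on which the transform is finite:
\begin{equation}\label{inv}
\p(W=k)=\frac1{2\pi}\int_{-\pi}^{\pi}\psi(u)\,\e^{-u(k-\mu)}\dd t,\qquad k\in\Z .
\end{equation}
If $\xi=\pm1/(8\sigma)$ has the sign of $k-\mu$, the exponential factor has modulus $\e^{-|k-\mu|/(8\sigma)}$. Local bounds obtained in this way can be summed over $k$ without a logarithmic loss.

For an integer $q\ge1$ let
\[
\omega_q(t)=\min\Big\{1,\Big(\frac{13q}{\sigma|t|}\Big)^q\Big\}.
\]
If $|\xi|\le1/\sigma$, then $|u|\le2\max\{13q/\sigma,|t|\}$. Consequently
\begin{equation}\label{int}
\int_{-\infty}^\infty|u|^j\omega_q(t)\dd t\le2\Big(\frac{26q}{\sigma}\Big)^{j+1},\qquad 0\le j\le q-2 .
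\end{equation}

\begin{proposition}\label{p:prod}
If $v_1\ge\cdots\ge v_N\ge0$, $1\le q\le N$ and $y\ge0$, then
\[
\prod_{i=1}^N(1+yv_i)\ge\Big(1+\frac yq\sum_{i=q}^Nv_i\Big)^q .
\]
\end{proposition}

\pf{Proof}
Let $S_r=v_r+v_{r+q}+v_{r+2q}+\cdots$ for $1\le r\le q$. The product is at least $\prod_{r=1}^q(1+yS_r)$. By monotonicity, $S_r\ge S_q\ge q^{-1}\sum_{i\ge q}v_i$. \done

\begin{proposition}\label{p:psi}
If $\sigma\ge1$, $|\xi|\le1/(8\sigma)$ and $1\le q\le(n-m)/2$, then
\[
|\psi(\xi+\ii t)|\le2\omega_q(t),\qquad |t|\le\pi .
\]
\end{proposition}

\pf{Proof}
By (\ref{lam}) and $|w(\xi)|\le2|\xi|$ we have $|\lambda_kw(\xi)|\le1/2$, so the transform is finite. Put
\[
v_k=\lambda_k(\lambda_k-1),\qquad v_k(\xi)=\frac{v_k\,\e^{-\xi}}{(1-\lambda_kw(\xi))^2}.
\]
Then $v_k/4\le v_k(\xi)\le5v_k$. Direct calculation from (\ref{psi}) gives
\[
(\log\psi)''(\xi)=\sum_{k=m+1}^nv_k(\xi),\qquad
|\psi(\xi+\ii t)|=\psi(\xi)\prod_{k=m+1}^n\big[1+2v_k(\xi)(1-\cos t)\big]^{-1/2}.
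\]
Since $\psi(0)=1$ and $\psi'(0)=0$, the first formula yields $\psi(\xi)\le\e^{5\sigma^2\xi^2/2}\le2$. In the second, each bracket is at least $1+v_kt^2/\pi^2$. Applying (\ref{var}) first with $m+q$ in place of $a$, and then as it stands, we find
\[
\sum_{k=m+q}^nv_k\ge\frac{(n-m-q)^2}{2(m+q)}\ge\frac{(n-m)^2}{8qa}\ge\frac{\sigma^2}{16q}.
\]
Proposition \ref{p:prod} now gives $|\psi(\xi+\ii t)|\le2\big(1+\sigma^2t^2/(4\pi q)^2\big)^{-q/2}\le2\omega_q(t)$. \done

\section{Approximation by an exponential order statistic}

\subsection{Preliminaries and results}

Let $M$ be the smallest integer greater than $m$ for which
\[
s^2:=\sum_{k=m+1}^M\lambda_k^2\ \ge\ \sigma^2 .
\]
Clearly $M\le n$. Put $b_r=\sum_{k=M+1}^n\lambda_k^r$ and
\begin{equation}\label{X}
X=b_1+\sum_{k=m+1}^M\lambda_kE_k .
\end{equation}
Then $\E X=\mu$ and $\var\,X=s^2$. Thus the early stages of the collection are replaced by their means, and the late stages by exponential variables. The first change loses variance and the second gains it; $M$ is the point where the two balance.

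By R\'enyi's representation \cite{Re}, $(X-b_1)/n$ has the law of the $(m+1)$-th largest of $M$ independent standard exponential variables. So for $x>b_1$, with $y=\e^{-(x-b_1)/n}$, the distribution function and the density of $X$ are
\[
F(x)=\sum_{i=0}^m\binom Mi y^i(1-y)^{M-i},\qquad
f(x)=\frac{M-m}{n}\binom Mm y^{m+1}(1-y)^{M-m-1}.
\]
Both vanish for $x\le b_1$. If $M-m\ge2$, then $f$ has $M-m-2$ continuous derivatives on $\R$.

Define polynomials $p_j$ by the power series identity
\begin{equation}\label{pj}
\sum_{j=0}^\infty p_j(x)z^j=\exp\Big\{\sum_{r=2}^\infty\frac{b_r-x}{r}\,(1-\e^{-z})^r\Big\}.
\end{equation}
The first few are
\[
p_0=1,\qquad p_1=0,\qquad p_2(x)=\frac{b_2-x}2,\qquad p_3(x)=\frac{2b_3-3b_2+x}6 .
\]
The approximating functions are
\[
g_J(x)=\sum_{j=0}^{J-1}(-1)^j(p_jf)^{(j)}(x),\qquad
G_J(x)=F(x)+\sum_{j=2}^{J-1}(-1)^j(p_jf)^{(j-1)}(x).
\]
Proposition \ref{p:par} below ensures that all the derivatives we use exist. Finally, define $\gamma_l$ by $\sum_l\gamma_lz^l=(z/2)/\sinh(z/2)$, so that $\gamma_0=1$, $\gamma_1=0$ and $\gamma_2=-1/24$. We can now state the main theorem.

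\begin{theorem}\label{t:main}
There are absolute constants $C,c_0>0$ such that for all $0\le m\le n-2$, all integers $1\le J\le c_0\sqrt\sigma$ and all $k\in\Z$,
\begin{equation}\label{A}
|\p(W=k)-g_J(k)|\le\Big(\frac{CJ^2}{\sigma}\Big)^{J/3}\,\frac{\e^{-|k-\mu|/(8\sigma)}}{\sigma}.
\end{equation}
For every integer $R\ge1$ there is a constant $C_R$ such that, whenever $\sigma\ge C_R$,
\begin{equation}\label{B}
|\p(W=k)-g_{3R-2}(k)|\le\frac{C_R}{\sigma^{R}}\,\frac{\e^{-|k-\mu|/(8\sigma)}}{\sigma},\qquad k\in\Z,
\end{equation}
and
\begin{equation}\label{Cdf}
\sup_{k\in\Z}\Big|\p(W\le k)-\sum_{l=0}^{R-1}\gamma_l\,G_{3R-2}^{(l)}\big(k+\tfrac12\big)\Big|\le\frac{C_R}{\sigma^R}.
\end{equation}
\end{theorem}

Summing (\ref{B}) over $k$ and using (\ref{var}), we obtain the total variation bound
\[
\sum_{k\in\Z}|\p(W=k)-g_{3R-2}(k)|\le C_R\Big(\frac{\sqrt{m+1}}{n-m}\Big)^R .
\]
For fixed $m$ this is $O(n^{-R})$, with no logarithmic factor. The case $R=2$ of (\ref{Cdf}) reads
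\[
\p(W\le k)=\big[F+(p_2f)'-(p_3f)''\big]\big(k+\tfrac12\big)+O\Big(\frac{m+1}{(n-m)^2}\Big).
\]
Here the error is $O(n^{-2})$ for fixed $m$, and it is $O(1/n)$ uniformly in $m\le(1-\delta)n$ for any fixed $\delta>0$. If we take $J=\lfloor c\sqrt\sigma\rfloor\ge1$ in (\ref{A}), with $c$ small, the total variation error is at most $C\e^{-c\sqrt\sigma}$.

The second theorem concerns the leading term alone. Let $Y=\lfloor X+\frac12\rfloor$.

\begin{theorem}\label{t:lead}
For all $0\le m\le n-2$,
\begin{equation}\label{D}
\dtv(W,Y)\le\frac C\sigma\qquad\text{and}\qquad\dk(W,X)\le\frac C\sigma .
\end{equation}
If $m$ is fixed and $n\to\infty$, then
\begin{equation}\label{E1}
n\,\dtv(W,Y)\to\frac14\int_{-\infty}^\infty|(xf_m(x))''|\dd x .
\end{equation}
If $m\to\infty$, $\sigma\to\infty$ and $m/n\to d\in[0,1]$, then
\begin{equation}\label{E2}
\sigma\,\dtv(W,Y)\to\frac{(3-2\beta(d))(1+4\e^{-3/2})}{6\sqrt{2\pi}},\qquad
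\beta(d)=\frac{d\log^2d}{2(1-d+d\log d)},
\end{equation}
where $\beta(0)=0$ and $\beta(1)=1$.
\end{theorem}

Since $0\le\beta\le1$, these limits are positive. By passing to subsequences we see that $\dtv(W,Y)$ has exact order $1/\sigma$ whenever $\sigma\to\infty$.

The Kolmogorov bound is optimal among all continuous laws, by the argument of \cite[Section 3.1]{P}. Indeed, Chebyshev's inequality gives $W$ an atom of mass at least $3/(4(4\sigma+1))$, and a continuous distribution function misses that of $W$ by at least half of this. The expansion (\ref{Cdf}) avoids this obstruction because it is evaluated on the lattice.

The two theorems give no information when $\sigma$ stays bounded. Also, when $m/n\to1$, the compound Poisson law of \cite[Chapter 6]{P} is a better first approximation than $Y$.

The link between coupon collecting and the order statistics of $n$ exponential variables is classical; see Holst \cite{H}. Corrections built from polynomials and derivatives are familiar from depoissonization \cite{JS,Z}. The additional step here is to lower the sample size from $n$ to $M$. With sample size $n$ the variance would be too large by $\mu$. This excess produces a term of order $(\log n)/n$ for fixed $m$, and it is at least comparable with $\sigma^2$ when $m$ is of order $n$.

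\subsection{Proofs}

We begin with three propositions.

\begin{proposition}\label{p:par}
Let $\sigma\ge1$. Then $\lambda_k\le L$ for all $k>M$, and
\begin{align}
&0\le\mu-b_2=s^2-\sigma^2\le4L^2\le C\sqrt\sigma,\label{b2}\\
&0\le b_r-b_2\le(r-2)\,n\tau^2L^{r-3}\le C_r\sigma^2,\qquad r\ge3,\label{br}\\
&M-m\ge\frac{\sigma}{6L}\ge c\sqrt\sigma .\label{Mm}
\end{align}
\end{proposition}

\pf{Proof}
We have $s^2+b_2=\sigma^2+\mu$, and the minimality of $M$ gives $0\le s^2-\sigma^2\le\lambda_M^2$. Hence
\[
n\tau=\mu\ge b_2\ge n^2\Big(\frac1{M+1}-\frac1{n+1}\Big).
\]
It follows that $n/(M+1)\le L$ and $\lambda_M\le2L$. With (\ref{tau}), this proves the first claim and (\ref{b2}). Next,
\[
0\le b_r-b_2\le b_2(L^{r-2}-1)\le n\tau\cdot(r-2)\tau L^{r-3},
\]
which with (\ref{tau}) gives (\ref{br}). Finally,
\begin{equation}\label{s2}
\sigma^2\le s^2\le\frac{2n^2(M-m)}{a(M+1)}\le\frac{2nL(M-m)}{a}.
\end{equation}
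We also have $a\sigma/n\ge1/3$. This is clear for $a\ge n/2$, and otherwise it follows from $\sigma^2\ge n^2/(8a)$. Now (\ref{s2}) and (\ref{tau}) give (\ref{Mm}). \done

By (\ref{b2}) we may fix an absolute constant $\sigma_0\ge1$ such that $s\le2\sigma$ whenever $\sigma\ge\sigma_0$. Let
\[
B(u)=\E\,\e^{u(X-\mu)}=\prod_{k=m+1}^M\frac{\e^{-\lambda_ku}}{1-\lambda_ku}.
\]
By (\ref{lam}), $B$ is analytic in the strip $|\Re u|<1/(2\sigma)$.

\begin{proposition}\label{p:B}
If $\sigma\ge\sigma_0$, $|\xi|\le1/(4\sigma)$ and $1\le q\le(M-m)/2$, then
\[
|B(\xi+\ii t)|\le2\Big(1+\frac{\sigma^2t^2}{9q^2}\Big)^{-q/2},\qquad t\in\R .
\]
\end{proposition}

\pf{Proof}
We have $|\lambda_k\xi|\le1/2$. Since $-y-\log(1-y)\le y^2$ for $|y|\le1/2$, it follows that $B(\xi)\le\e^{s^2\xi^2}\le2$. Therefore
\[
|B(\xi+\ii t)|=B(\xi)\prod_{k=m+1}^M\Big(1+\frac{\lambda_k^2t^2}{(1-\lambda_k\xi)^2}\Big)^{-1/2}
\le2\prod_{k=m+1}^M\Big(1+\frac49\lambda_k^2t^2\Big)^{-1/2}.
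\]
By $k^{-2}\ge1/(k(k+1))$ and (\ref{s2}),
\[
\sum_{k=m+q}^M\lambda_k^2\ge\frac{n^2(M+1-m-q)}{(m+q)(M+1)}\ge\frac{n^2(M-m)}{2qa(M+1)}\ge\frac{\sigma^2}{4q}.
\]
Proposition \ref{p:prod} completes the proof. \done

\begin{proposition}\label{p:terms}
For integers $j,l\ge0$ and $\sigma\ge C_{j,l}$,
\[
|(p_jf)^{(j+l)}(x)|\le C_{j,l}\,\sigma^{-\lceil j/3\rceil-l-1}\,\e^{-|x-\mu|/(8\sigma)},\qquad x\in\R .
\]
\end{proposition}

\pf{Proof}
For $i\le j+l$ and large $\sigma$, (\ref{Mm}) allows us to take $q=i+2$ in Proposition \ref{p:B}. Invert $B$ along $u=\pm1/(4\sigma)+\ii t$, with the sign of $x-\mu$, and differentiate $i$ times. This gives
\begin{equation}\label{fder}
|f^{(i)}(x)|\le\frac{\e^{-|x-\mu|/(4\sigma)}}{2\pi}\int_{-\infty}^\infty|u|^i|B(u)|\dd t
\le C_i\,\sigma^{-i-1}\e^{-|x-\mu|/(4\sigma)} .
\end{equation}
By (\ref{pj}), $p_j(x)$ is a linear combination of products $(b_{r_1}-x)(b_{r_2}-x)\cdots$ in which every index is at least $2$ and $r_1+r_2+\cdots\le j$. The coefficients of this combination do not depend on $n$ or $m$.

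Regard $b_r-x$ as a polynomial in $(x-\mu)/\sigma$. By (\ref{b2}) and (\ref{br}), its coefficients are bounded in modulus by $C\sigma$ if $r=2$, and by $C_r\sigma^2$ if $r\ge3$. In both cases they are bounded by $C_r\sigma^{\lfloor2r/3\rfloor}$. Hence the coefficients of $p_j$ in this variable are bounded by $C_j\sigma^{\lfloor2j/3\rfloor}$.

Now apply Leibniz's rule and (\ref{fder}), noting that $j-\lfloor2j/3\rfloor=\lceil j/3\rceil$. The powers of $|x-\mu|/\sigma$ are absorbed by half of the exponential decay. \done

\pf{Proof of (\ref{A})}
Put
\[
q=J+2,\qquad \rho=(J/\sigma^2)^{1/3}.
\]
The assumption $1\le J\le c_0\sqrt\sigma$ implies $\sigma\ge c_0^{-2}$ and $\rho\le c_0^{1/3}\sigma^{-1/2}$. By (\ref{tau}) and (\ref{Mm}), we can choose the absolute constant $c_0$ so small that
\begin{equation}\label{cond}
\sigma\ge\sigma_0,\qquad 2q\le M-m,\qquad L\rho\le\frac14,\qquad \rho^2\le\frac1{8\sigma}.
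\end{equation}
Fix $k$, and let $u=\xi+\ii t$, where $\xi=\pm1/(8\sigma)$ has the sign of $k-\mu$. For complex $z$ with $|z|\le\rho$ define
\[
K(z)=\sum_{r=2}^\infty\frac{b_r-\mu}{r}\,w(z)^r,\qquad
A(u,z)=\e^{K(z)}\,B\big(u+w(z)-z\big).
\]
We shall bound $A$, expand it in $z$, and then put $z=u$.

\smallskip
\emph{The bound on $A$.} For $|z|\le\rho$ we have $|w(z)|\le2\rho$ and $|w(z)-z|\le\rho^2$. By (\ref{b2}), (\ref{br}), (\ref{tau}) and (\ref{cond}),
\[
|K(z)|\le(\mu-b_2)\sum_{r\ge2}(2\rho)^r+n\tau^2(2\rho)^3\sum_{r\ge3}(2\rho L)^{r-3}
\le C(\sigma\rho^2+\sigma^2\rho^3)\le CJ .
\]
The argument of $B$ lies within $1/(8\sigma)$ of $u$. So its real part is at most $1/(4\sigma)$ in modulus. If $|t|\ge13q/\sigma$, its imaginary part is at least $|t|/2$ in modulus. Proposition \ref{p:B} therefore gives $|B(u+w(z)-z)|\le2\omega_q(t)$ for all real $t$. Thus $A(u,\cdot)$ is analytic on the disc $|z|\le\rho$ and is bounded there by $C^J\omega_q(t)$. By Cauchy's estimate, its Taylor coefficients satisfy
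\begin{equation}\label{Aj}
|A_j(u)|\le C^J\rho^{-j}\omega_q(t),\qquad j\ge0 .
\end{equation}

\emph{The coefficients.} Since $z=\sum_{r\ge1}w(z)^r/r$, the exponent in (\ref{pj}) equals $K(z)+(x-\mu)(w(z)-z)$. Hence
\[
A(u,z)=\E\Big[\e^{u(X-\mu)}\sum_{j\ge0}p_j(X)z^j\Big].
\]
As $\E\,\e^{|X-\mu|/(4\sigma)}<\infty$, Cauchy's formula and Fubini's theorem give $A_j(u)=\E[p_j(X)\e^{u(X-\mu)}]$. By (\ref{Aj}) and (\ref{int}), we may invert this transform and differentiate $j$ times under the integral when $j<J$. We obtain
\begin{equation}\label{ginv}
g_J(k)=\frac1{2\pi}\int_{-\infty}^\infty\sum_{j=0}^{J-1}u^jA_j(u)\,\e^{-u(k-\mu)}\dd t .
\end{equation}

\emph{The value at $z=u$.} Let $|u|\le\rho$ and write $w=w(u)$. Then
\[
\e^{K(u)}=\e^{-\mu(u-w)-b_1w}\prod_{i=M+1}^n\frac1{1-\lambda_iw},\qquad
B(w)=\e^{-(\mu-b_1)w}\prod_{i=m+1}^M\frac1{1-\lambda_iw}.
\]
Multiplying these and comparing with (\ref{psi}), we find that $A(u,u)=\psi(u)$.

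\smallskip
\emph{The remainder.} Put
\[
\Delta(u)=\psi(u)\mathbf 1_{\{|t|\le\pi\}}-\sum_{j<J}u^jA_j(u).
\]
If $|u|\le\rho/2$, then $\Delta(u)=\sum_{j\ge J}u^jA_j(u)$, so (\ref{Aj}) gives $|\Delta(u)|\le2C^J(|u|/\rho)^J\omega_q(t)$. If $|u|>\rho/2$, then Proposition \ref{p:psi} and (\ref{Aj}) bound each of the $J+1$ terms of $\Delta(u)$ by $C^J(2|u|/\rho)^J\omega_q(t)$. In both cases
\[
|\Delta(u)|\le(C|u|/\rho)^J\omega_q(t).
\]
Subtracting (\ref{ginv}) from (\ref{inv}) and applying (\ref{int}), we get
\[
\e^{|k-\mu|/(8\sigma)}\,|\p(W=k)-g_J(k)|
\le\Big(\frac C\rho\Big)^J\Big(\frac{26(J+2)}{\sigma}\Big)^{J+1}
\le\frac1\sigma\Big(\frac{CJ}{\rho\sigma}\Big)^J .
\]
Since $J/(\rho\sigma)=(J^2/\sigma)^{1/3}$, this is (\ref{A}).

\pf{Proof of (\ref{B}) and (\ref{Cdf})}
Take $J=3R$ in (\ref{A}). The terms with $j=3R-2$ and $j=3R-1$ both have $\lceil j/3\rceil=R$, so Proposition \ref{p:terms} moves them into the remainder. This proves (\ref{B}).

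Write $g=g_{3R-2}$ and $G=G_{3R-2}$. Then $G'=g$, and both functions vanish on a left half-line. Summing (\ref{B}) gives $|\p(W\le k)-\sum_{i\le k}g(i)|\le C_R\sigma^{-R}$. The midpoint form of the Euler--Maclaurin formula gives
\[
\Big|\sum_{i\le k}g(i)-\sum_{l=0}^{R-1}\gamma_lG^{(l)}\big(k+\tfrac12\big)\Big|\le C_R\int_{-\infty}^\infty|g^{(R)}(x)|\dd x .
\]
By Proposition \ref{p:terms} the integral is at most $C_R\sigma^{-R}$, and (\ref{Cdf}) follows. \done

\pf{Proof of (\ref{D})}
Both distances are at most one, so we may assume that $\sigma$ is large. By (\ref{fder}) with $i=2$,
\begin{equation}\label{round}
\p(Y=k)=\int_{k-1/2}^{k+1/2}f(x)\dd x=f(k)+O\big(\sigma^{-3}\e^{-|k-\mu|/(4\sigma)}\big).
\end{equation}
Together with (\ref{B}) for $R=1$, this gives the first bound. The second follows from
\[
\dk(W,X)\le\dtv(W,Y)+\sup f
\]
and (\ref{fder}) with $i=0$.

\pf{Proof of (\ref{E1}) and (\ref{E2})}
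Put $\hat f(y)=\sigma f(\mu+\sigma y)$ and $\hat p_j(y)=\sigma^{1-j}p_j(\mu+\sigma y)$, and let
\[
Q=(\hat p_2\hat f)''-(\hat p_3\hat f)'''.
\]
Proposition \ref{p:terms} gives $|Q(y)|+|Q'(y)|\le C\e^{-|y|/8}$. From (\ref{B}) with $R=2$ and (\ref{round}) we therefore obtain
\begin{equation}\label{Q}
\sigma\,\dtv(W,Y)=\frac1{2\sigma}\sum_{k\in\Z}\Big|Q\Big(\frac{k-\mu}\sigma\Big)\Big|+O(1/\sigma)
=\frac12\int_{-\infty}^\infty|Q(y)|\dd y+O(1/\sigma).
\end{equation}
By (\ref{b2}) we have, coefficient by coefficient,
\[
\hat p_2(y)=-\frac y2+o(1),\qquad \hat p_3(y)=\frac{b_3-b_2}{3\sigma^2}+o(1).
\]

We claim that $(b_3-b_2)/\sigma^2\to\beta(d)$ if $m/n\to d$ and $\sigma\to\infty$.
\begin{itemize}
\item If $d=0$, then $L\to\infty$, and the ratio is at most $C/L$ by (\ref{br}) and (\ref{tau}).
\item If $0<d<1$, put $\ell=-\log d$. Riemann sums give $\tau\to\ell$, $\sigma^2/n\to\e^\ell-1-\ell$, $b_2/n=n/M-1+o(1)$ and $b_3/n=((n/M)^2-1)/2+o(1)$. By (\ref{b2}), $n/M\to1+\ell$. Hence $(b_3-b_2)/n\to\ell^2/2$, as required.
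\item If $d=1$, then $\lambda_k\to1$ uniformly for $m<k\le n$, and $n-m\to\infty$. Since $b_2=\mu+O(1)$, we get $n-M\sim n-m$. Both $b_3-b_2=\sum_{k=M+1}^n\lambda_k^2(\lambda_k-1)$ and $\sigma^2$ are then asymptotic to $(n-m)^2/(2n)$.
\end{itemize}

Next we identify the limit of $\hat f$. For fixed $m$ we have $M\to\infty$ and $\sigma/n\to s_m:=(\sum_{k>m}k^{-2})^{1/2}$. By (\ref{X}), $(X-\mu)/\sigma$ then converges in law to the density $f_*(y)=s_mf_m(s_my)$. If $m\to\infty$ and $\sigma\to\infty$, then $s/\sigma\to1$ and
\[
\max_{k>m}\lambda_k/\sigma\le\max\{3/\sqrt a,\,2/\sigma\}\to0 .
\]
In this case Lyapunov's theorem gives the limit density $f_*=\varphi$. In either case, Proposition \ref{p:B} permits dominated convergence in the inversion formula. Hence each derivative of $\hat f$ converges uniformly to the corresponding derivative of $f_*$.

It follows that the right-hand side of (\ref{Q}) converges to
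\[
\frac12\int_{-\infty}^\infty\Big|\frac12\big(yf_*(y)\big)''+\frac{\beta(d)}3f_*'''(y)\Big|\dd y .
\]
For fixed $m$ we have $d=0$, and the substitution $x=s_my$ gives (\ref{E1}). For $f_*=\varphi$, the identities $y\varphi=-\varphi'$ and $\int|\varphi'''|=(2+8\e^{-3/2})/\sqrt{2\pi}$ give (\ref{E2}). \done

\section{Gumbel-like approximation}

We now return to the law $F_m$, and determine how the error in (\ref{old}) can be controlled as $m$ grows.

\begin{corollary}
For all $0\le m\le n/2-1$,
\begin{equation}\label{gum}
\sup_{x\in\R}\Big|F_{n,m}(x)-F_m(x)+\frac{L}{2n}f_m'(x)\Big|
\le C\Big(\frac{\sqrt{m+1}}{n}+\frac{(m+1)^2L^2}{n^2}\Big).
\end{equation}
If $m\to\infty$ and $m/n\to0$, then
\[
\sup_{x\in\R}|F_{n,m}(x)-F_m(x)|\sim\frac1{2\sqrt{2\pi\e}}\,\frac mn\log\frac nm .
\]
\end{corollary}

For fixed $m$, the boundedness of $f_m'$ and $f_m''$ gives $G_{n,m}=-Lf_m'/(2n)+O(1/n)$ uniformly on $\R$. So (\ref{gum}) contains (\ref{old}).

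\pf{Proof}
In this range $n/4\le n^2/(8a)\le\sigma^2\le2n^2/a$. After discarding finitely many pairs $(n,m)$, we may assume that $\sigma$ is large. Let $Z=\sum_{k=M+1}^\infty\lambda_k(E_k-1)$. This variable is independent of $X$, and $X+Z$ has the distribution function
\[
\widetilde F(y)=F_m\big((y-\mu)/n\big)=\E F(y-Z).
\]
We have $\E Z=0$. By Proposition \ref{p:par} and $L\le2n$,
\[
\E Z^2=b_2+n+O(1)=nL+O(L^2)\le CnL,
\]
and
\[
0\le\E Z^3\le2L\,\E Z^2,\qquad \E Z^4\le9(\E Z^2)^2 .
\]
Taylor's formula and (\ref{fder}) now give, uniformly on $\R$,
\[
\widetilde F=F+\frac{\E Z^2}2f'+O\Big(\frac{nL^2}{\sigma^3}+\frac{n^2L^2}{\sigma^4}\Big),\qquad
\widetilde F''=f'+O\Big(\frac{nL}{\sigma^4}\Big).
\]
Since $\sigma\le2n$, it follows that $F=\widetilde F-\frac12nL\widetilde F''+O(n^2L^2/\sigma^4)$. Combining this with (\ref{D}) proves (\ref{gum}).

If $m\to\infty$ and $m/n\to0$, then $\sigma^2\sim n^2/m$, $L\sim\log(n/m)\to\infty$ and $mL/n\to0$. The proof of (\ref{E2}) shows that $\sigma^2\sup|f'|\to\sup|\varphi'|=(2\pi\e)^{-1/2}$. Hence $\sup|f_m'|=n^2\sup|\widetilde F''|\sim m/\sqrt{2\pi\e}$. The right-hand side of (\ref{gum}) is $o(mL/n)$, and the second claim follows. \done

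\section{Poisson--Charlier expansions}

We first recall the measures of \cite[Chapter 7]{P}. Put $\alpha_r=\sum_{k=m+1}^n(\lambda_k-1)^r$, so that $\alpha_1+\alpha_2=\sigma^2$, and let
\[
W^*=W-(n-m)+\lfloor\alpha_2\rfloor .
\]
Define
\[
\kappa_1=\lfloor\alpha_2\rfloor-\alpha_2,\qquad
\kappa_r=\frac{\alpha_r+(-1)^{r+1}\lfloor\alpha_2\rfloor}{r}\quad(r\ge2).
\]
Then $\E W^*=\sigma^2+\kappa_1$. With
\[
h_R(\zeta)=\sum_{r=1}^R\kappa_r\zeta^r,\qquad H_R(\zeta)=\sum_{l=0}^R\frac{h_R(\zeta)^l}{l!},
\]
the Poisson--Charlier signed measure $\nu_R$ is determined by
\[
\sum_{k\ge0}\nu_R\{k\}(1+\zeta)^k=\e^{\sigma^2\zeta}H_R(\zeta).
\]

The construction goes back to Barbour, Kowalski and Nikeghbali \cite{BKN}. Chhaibi, Delbaen, M\'eliot and Nikeghbali \cite{CDMN} found exact asymptotics for such schemes when the quotient of the characteristic function by the Poisson factor converges. Here that quotient does not converge, and the coefficients $\kappa_r$ with $r\ge3$ are in general unbounded. The following theorem answers P\'osfai's question affirmatively and shows that the proposed exponent is best possible.

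\begin{theorem}\label{t:PC}
For every integer $R\ge2$ and all $0\le m\le n/2-1$,
\begin{equation}\label{PC1}
\dtv(W^*,\nu_R)\le\frac{C_R}{(m+1)^{(R-1)/2}} .
\end{equation}
If $m\to\infty$ and $m/n\to0$, then
\begin{equation}\label{PC2}
m^{(R-1)/2}\,\dtv(W^*,\nu_R)\to\frac1{2R(R+1)}\int_{-\infty}^\infty|\varphi^{(R+1)}(y)|\dd y .
\end{equation}
\end{theorem}

\pf{Proof}
Near the origin we use the same two truncations as \cite{P}. The gain comes from Proposition \ref{p:psi} and from the shifted line of integration. Implied constants depend only on $R$. After discarding finitely many pairs $(n,m)$, we may assume that $\sigma\ge1$ and $n-m\ge2(3R+2)$.

Put $\varepsilon=a^{-1/2}$. Since $\sigma^2\ge n^2/(8a)$, we have $2\le\lambda_{m+1}\le3\varepsilon\sigma$. Using also $\alpha_2\le\sigma^2$, we get
\begin{equation}\label{kappa}
|\kappa_1|\le3\varepsilon\sigma,\qquad|\kappa_2|\le3\varepsilon\sigma^2,\qquad
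|\kappa_r|\le(3\varepsilon)^{r-2}\sigma^r\quad(r\ge3).
\end{equation}
Let $u=\xi+\ii t$ with $\xi=\pm1/(8\sigma)$ and $|t|\le\pi$. Put $\zeta=\e^u-1$ and $T=1+\sigma|t|$, so that $\sigma|\zeta|\le2T$. The function $\chi(u)=\e^{\sigma^2(\zeta-u)}$ satisfies
\begin{equation}\label{chi}
|\chi(u)|=\exp\{\sigma^2(\e^\xi-1-\xi)-\sigma^2\e^\xi(1-\cos t)\}\le2\e^{-\sigma^2t^2/\pi^2}.
\end{equation}
We shall prove that
\begin{equation}\label{Du}
D(u):=\E\,\e^{u(W^*-\sigma^2)}-\chi(u)\big[H_R(\zeta)+\kappa_{R+1}\zeta^{R+1}\big]=O(\varepsilon^RT^{-2}).
\end{equation}

\emph{The case $\varepsilon T^3\le1/12$.} Here $\lambda_{m+1}|\zeta|\le3\varepsilon\sigma|\zeta|\le1/2$, so we may expand the logarithms to obtain
\[
\E\,\e^{uW^*}=(1+\zeta)^{\lfloor\alpha_2\rfloor}\prod_{k=m+1}^n\frac1{1-(\lambda_k-1)\zeta}
=\e^{\sigma^2\zeta+h(\zeta)},\qquad h(\zeta)=\sum_{r\ge1}\kappa_r\zeta^r .
\]
By (\ref{kappa}), both $h$ and $h_R$ are $O(\varepsilon T^3)$, and so they are bounded. Moreover,
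\[
h-h_R=\kappa_{R+1}\zeta^{R+1}+O(\varepsilon^RT^{R+2})=O(\varepsilon^{R-1}T^{R+1}).
\]
It follows that
\[
\e^h-\e^{h_R}=(h-h_R)\big(1+O(\varepsilon T^3)\big)=\kappa_{R+1}\zeta^{R+1}+O(\varepsilon^RT^{R+4}).
\]
Also $\e^{h_R}-H_R=O\big((\varepsilon T^3)^{R+1}\big)$. Thus $D(u)=O(\varepsilon^RT^{3R+3}|\chi(u)|)$, and (\ref{chi}) gives (\ref{Du}).

\smallskip
\emph{The case $\varepsilon T^3>1/12$.} The first term of $D(u)$ equals $\e^{\kappa_1u}\psi(u)$, where $|\kappa_1|\le1$. It is $O(T^{-3R-2})$ by Proposition \ref{p:psi} with $q=3R+2$. By (\ref{kappa}), the square bracket in $D(u)$ is $O(T^{R^2})$, so (\ref{chi}) shows that the second term is also $O(T^{-3R-2})$. Since $T^{-3R}<(12\varepsilon)^R$, we obtain (\ref{Du}) again.

\smallskip
Now put $y_k=(k-\sigma^2)/\sigma$, and invert as in (\ref{inv}), with $\xi$ of the sign of $y_k$. By (\ref{Du}),
\begin{equation}\label{PCloc}
\p(W^*=k)-\nu_R\{k\}=\frac{\kappa_{R+1}}{\sigma^{R+2}}\Psi(y_k)+O\Big(\frac{\varepsilon^R}{\sigma}\e^{-|y_k|/8}\Big),
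\end{equation}
where, with $\xi$ of the sign of $y$,
\[
\Psi(y)=\frac\sigma{2\pi}\int_{-\pi}^\pi(\sigma\zeta)^{R+1}\chi(u)\,\e^{-\sigma uy}\dd t .
\]
By (\ref{chi}) we have $\Psi(y)=O(\e^{-|y|/8})$. Summing (\ref{PCloc}) over $k$ and using (\ref{kappa}) proves (\ref{PC1}).

To prove (\ref{PC2}), substitute $v=\sigma u$ in the last integral. As $\sigma\to\infty$, the factor $(\sigma\zeta)^{R+1}\chi(u)$ converges to $v^{R+1}\e^{v^2/2}$, and (\ref{chi}) provides an integrable majorant. Hence
\[
\sup_{y\in\R}\e^{|y|/8}\big|\Psi(y)-(-1)^{R+1}\varphi^{(R+1)}(y)\big|\to0 .
\]
Summing the absolute values in (\ref{PCloc}) now gives
\[
\dtv(W^*,\nu_R)=\frac{|\kappa_{R+1}|}{2\sigma^{R+1}}\Big(\int_{-\infty}^\infty|\varphi^{(R+1)}(y)|\dd y+o(1)\Big)+O(\varepsilon^R).
\]
If $m\to\infty$ and $m/n\to0$, then $\sigma^2\sim n^2/m$ and $\alpha_r\sim n^r/((r-1)m^{r-1})$ for each $r\ge2$. Therefore $\kappa_{R+1}/\sigma^{R+1}\sim m^{-(R-1)/2}/(R(R+1))$, and (\ref{PC2}) follows. \done

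\section*{Summary}

An exponential order statistic whose sample size matches the variance approximates the collector's waiting time with error $O(1/\sigma)$, uniformly in $n$ and $m$. It is the leading term of an explicit expansion that reaches every power of $1/\sigma$, locally, in total variation, and for the distribution function at integer points. The one-term theorem of P\'osfai and Cs\"org\H o for fixed $m$ follows from the leading term alone. The same Fourier estimates show that the Poisson--Charlier expansion of order $R$ has total variation error $O((m+1)^{-(R-1)/2})$ for all $m\le n/2-1$, and that this exponent cannot be improved.

\begin{thebibliography}{99}

\bibitem{BKN} Barbour, A.~D., Kowalski, E. and Nikeghbali, A., Mod-discrete expansions, {\it Probab. Theory Related Fields} {\bf 158} (2014), 859--893.

\bibitem{BB} Baum, L.~E. and Billingsley, P., Asymptotic distributions for the coupon collector's problem, {\it Ann. Math. Statist.} {\bf 36} (1965), 1835--1839.

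\bibitem{CRT} Chelluri, R., Richmond, L.~B. and Temme, N.~M., Asymptotic estimates for generalized Stirling numbers, CWI Report MAS-R9923, Amsterdam, 1999.

\bibitem{CDMN} Chhaibi, R., Delbaen, F., M\'eliot, P.-L. and Nikeghbali, A., Mod-$\phi$ convergence: approximation of discrete measures and harmonic analysis on the torus, arXiv:1511.03922.

\bibitem{Cs} Cs\"org\H o, S., A rate of convergence for coupon collectors, {\it Acta Sci. Math. (Szeged)} {\bf 57} (1993), 337--351.

\bibitem{ER} Erd\H os, P. and R\'enyi, A., On a classical problem of probability theory, {\it Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} {\bf 6} (1961), 215--220.

\bibitem{H} Holst, L., On birthday, collectors', occupancy and other classical urn problems, {\it Internat. Statist. Rev.} {\bf 54} (1986), 15--27.

\bibitem{HLZ} Hwang, H.-K., Li, C.-Y. and Zacharovas, V., Elementary asymptotics for the Stirling numbers of the second kind: the central range, arXiv:2605.29633, 2026.

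\bibitem{JS} Jacquet, P. and Szpankowski, W., Analytical depoissonization and its applications, {\it Theoret. Comput. Sci.} {\bf 201} (1998), 1--62.

\bibitem{MW} Moser, L. and Wyman, M., Stirling numbers of the second kind, {\it Duke Math. J.} {\bf 25} (1958), 29--43.

\bibitem{P} P\'osfai, A., {\it Approximation Theorems Related to the Coupon Collector's Problem}, Ph.D. thesis, University of Szeged, 2010, arXiv:1006.3531.

\bibitem{PC} P\'osfai, A. and Cs\"org\H o, S., Asymptotic approximations for coupon collectors, {\it Studia Sci. Math. Hungar.} {\bf 46} (2009), 61--96.

\bibitem{Re} R\'enyi, A., On the theory of order statistics, {\it Acta Math. Acad. Sci. Hungar.} {\bf 4} (1953), 191--231.

\bibitem{T} Temme, N.~M., Asymptotic estimates of Stirling numbers, {\it Stud. Appl. Math.} {\bf 89} (1993), 233--243.

\bibitem{Z} Zacharovas, V., An elementary approach to depoissonization, arXiv:2511.14324, 2025.

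\end{thebibliography}

\end{document}
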